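\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\B}{\dot{B}^{\alpha}_{p,q}}
\newcommand{\F}{\dot{F}^{\alpha}_{p,q}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Characterisation by Poisson like kernels]{A short proof of the
characterisation of Besov-Lipschitz and Triebel-Lizorkin spaces by
Poisson like kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
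Bui and Candy characterised $\B$ and $\F$, for all $\alpha\in\RR$ and
$0<p,q\le\infty$, by convolving distributions of finite growth with non-smooth
kernels, among them the fractional derivatives of the Poisson kernel. We give a
short, self-contained proof of their necessary and sufficient conditions under
the same hypotheses. The Str\"omberg-Torchinsky argument is replaced by
Nikol'skii's inequality, applied to the part of $\psi_k*f$ with frequencies below
about $2^{2k}$. The remaining part is negligible whatever the order of the
distribution $f$, and the maximal estimate follows from one linear inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}

The purpose of this paper is to simplify the proof of the four main theorems of
Bui and Candy \cite[Theorems 1.1--1.4]{BC}. These describe the homogeneous
Besov-Lipschitz and Triebel-Lizorkin spaces through a kernel $\psi$ whose Fourier
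transform may be singular at the origin. We treat the whole range
$\alpha\in\RR$, $0<p,q\le\infty$.

We first fix the definitions. For a function $K$ on $\RR^n$ write
$K_j(x)=2^{jn}K(2^jx)$ when $j\in\ZZ$, and $K^t(x)=t^{-n}K(x/t)$ when $t>0$. Fix
$\varphi\in\s$ with $\widehat\varphi$ supported in $\{1/2\le|\xi|\le2\}$ and
$\sum_{j\in\ZZ}\widehat\varphi(2^{-j}\xi)^2=1$ for $\xi\ne0$. Throughout, $X$ is
either $\B$ or $\F$. For a sequence $\{g_j\}_{j\in\ZZ}$ of measurable functions put
\[
\|\{g_j\}\|_X=
\begin{cases}
\Big(\sum_j\big(2^{j\alpha}\|g_j\|_{L^p}\big)^q\Big)^{1/q}, & X=\B,\\[4pt]
\Big\|\Big(\sum_j|2^{j\alpha}g_j|^q\Big)^{1/q}\Big\|_{L^p},
   & X=\F,\ p<\infty,\\[4pt]
\sup_Q\Big(\sum_{j\ge J}\frac1{|Q|}\int_Q|2^{j\alpha}g_j|^q\Big)^{1/q},
   & X=\dot F^\alpha_{\infty,q},\ q<\infty,\\[4pt]
\sup_Q\sup_{j\ge J}\frac1{|Q|}\int_Q|2^{j\alpha}g_j|,
   & X=\dot F^\alpha_{\infty,\infty}.
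\end{cases}
\]
Here $Q$ runs over the dyadic cubes, $2^{-J}$ is the side length of $Q$, and the
first two lines have their usual meaning for $q=\infty$. The space $X$ consists of
the $f\in\s'$, taken modulo polynomials, for which
$\|f\|_X=\|\{\varphi_j*f\}\|_X$ is finite. We attach to it the index
\[
\Lambda_X=
\begin{cases}
n/p, & X=\B,\\
\max\{n/p,n/q\}, & X=\F,\ (p,q)\ne(\infty,\infty),\\
n, & X=\dot F^\alpha_{\infty,\infty}.
\end{cases}
\]

Peetre \cite{Pe75,Pe76} showed that $\varphi$ can be exchanged for other
band-limited kernels, and Frazier and Jawerth \cite{FJ} did so for
$\dot F^\alpha_{\infty,q}$. Bui, Paluszy\'nski and Taibleson
\cite{BPT96,BPT97,BT} extended this to Schwartz kernels with enough vanishing
moments that satisfy a Tauberian condition. A kernel outside $\s$ cannot be
convolved with every tempered distribution. For this reason \cite{BC} uses the
following extension of Stein's bounded distributions \cite{St}.

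\begin{definition}
Let $\ell\ge0$. We say that $f\in\s'$ has \emph{growth} $\ell$ if
$\chi*f(x)=O(|x|^\ell)$ as $|x|\to\infty$ for each $\chi\in\s$. Let $L^1_\ell$ be
the space of all $K$ with $(1+|\cdot|)^\ell K\in L^1$. For such $f$ and $K$, and
with $\widetilde\chi(x)=\chi(-x)$, set\footnote{The formula in \cite{BC} is
printed with $y$ in place of $-y$. The sign used here gives the ordinary
convolution on functions. All hypotheses below are invariant under reflection of
the kernel, so the theorems hold with either convention.}
\begin{equation}\label{eq:def}
\langle K*f,\chi\rangle=\int_{\RR^n}K(y)\,(\widetilde\chi*f)(-y)\,dy,
\qquad\chi\in\s.
\end{equation}
\end{definition}

The conditions on the kernel involve parameters $\Lambda\ge0$ and $r,m\in\RR$. We
always assume that $\widehat\psi\in C^N(\RR^n\setminus\{0\})$, where
$N=n+1+\fl\Lambda$, and $\kappa$ ranges over the multi-indices with $|\kappa|\le N$.
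\begin{itemize}
\item[(C1)] (\emph{Cancellation})
$|\partial^\kappa\widehat\psi(\xi)|\le C|\xi|^{r-|\kappa|}$ for $0<|\xi|\le2$.
\item[(C2)] (\emph{Tauberian condition}) For each $\xi\ne0$ there is an $i\in\ZZ$
with $\widehat\psi(2^{-i}\xi)\ne0$.
\item[(C3)] (\emph{Smoothness})
$|\partial^\kappa\widehat\psi(\xi)|\le C|\xi|^{-n-m}$ for $|\xi|\ge1/2$.
\end{itemize}
By continuity, (C1) and (C3) are equivalent to the asymptotic conditions of
\cite{BC}. The Tauberian condition there asks that, on every ray, $\widehat\psi$ be
non-zero on a segment $a\le|\xi|\le b$ with $b\ge2a>0$. This implies (C2).

Given $\lambda>0$, the \emph{Peetre maximal function} is
\[
\psi_j^*f(x)=\sup_{y\in\RR^n}\frac{|\psi_j*f(x-y)|}{(1+2^j|y|)^\lambda}.
\]
Constants implied by $\lesssim$ may depend on the kernels and the fixed parameters.
They do not depend on $f$ or on the points and scales involved.

The necessary conditions are as follows.

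\begin{theorem}\label{thm:nec}
Let $\ell\ge0$ and $\ell>\alpha-n/p$. Suppose that $\psi\in L^1_\ell$ satisfies
{\rm(C1)} and {\rm(C3)} with $\Lambda=\Lambda_X$, $r>\alpha$ and
$m>\Lambda-\alpha$. For each $f\in X$ there is a polynomial $\rho$ such that
$f-\rho$ has growth $\ell$, every $\psi_j*(f-\rho)$ is bounded and continuous, and
\[
\|\{\psi_j^*(f-\rho)\}\|_X
+\Big\|\Big\{\sup_{t>0}|\phi^t*\psi_j*(f-\rho)|\Big\}\Big\|_X\lesssim\|f\|_X
\]
for any fixed $\lambda>\Lambda_X$ and $\phi\in\s$.
\end{theorem}

There are two results in the sufficient direction. Neither needs cancellation, and
neither assumes beforehand that $f\in X$.

\begin{theorem}\label{thm:hardy}
Let $f$ have growth $\ell\ge0$. Suppose that $\psi\in L^1_\ell$ satisfies
{\rm(C2)}, and satisfies {\rm(C3)} with $\Lambda=\max\{\ell,\Lambda_X\}$ for some
$m\in\RR$. If $\phi\in\s$ and $\int\phi\ne0$, then
\[
\|f\|_X\lesssim\Big\|\Big\{\sup_{t>0}|\phi^t*\psi_j*f|\Big\}\Big\|_X.
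\]
\end{theorem}

\begin{remark}
For $\phi$ as above, $\|\sup_{t>0}|\phi^t*g|\|_{L^p}$ is an equivalent quasi-norm
on the Hardy space $H^p$ \cite{FS72}. For $X=\B$ the right side is therefore
comparable to $(\sum_j(2^{j\alpha}\|\psi_j*f\|_{H^p})^q)^{1/q}$, which is the form
given in \cite{BC}.
\end{remark}

\begin{theorem}\label{thm:suff}
Let $f$ have growth $\ell\ge0$ and let $\Lambda\ge\ell$. Suppose that
$\psi\in L^1_\ell$ satisfies {\rm(C2)}, and satisfies {\rm(C3)} for every
$m\in\RR$. Then each $\psi_j*f$ is a continuous function. If also
$\Lambda\ge\Lambda_X$, then
\[
\|f\|_X\lesssim\|\{\psi_j*f\}\|_X.
\]
\end{theorem}

These theorems apply to $\psi=(-\Delta)^{\beta/2}P$, where
$P(x)=c_n(1+|x|^2)^{-(n+1)/2}$ is the Poisson kernel.

\begin{theorem}\label{thm:poisson}
Let $\beta\ge0$, $\beta>\alpha$ and $\widehat\psi(\xi)=|\xi|^\beta e^{-|\xi|}$. Let
$\ell\ge0$ and $\ell>\alpha-n/p$. Assume $\ell<\beta+1$ if
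$\beta\in\{0,2,4,\dots\}$, and $\ell<\beta$ otherwise. If $f$ has growth $\ell$,
then each $\psi_j*f$ is continuous, and there is a polynomial $\rho$ of degree at
most $\fl\ell$ such that, for any fixed $\lambda>\Lambda_X$,
\[
\|\{\psi_j^*(f-\rho)\}\|_X\lesssim\|f\|_X\lesssim\|\{\psi_j*f\}\|_X.
\]
When $\ell<\beta$ one can take $\rho=0$.
\end{theorem}

\begin{proof}
For every $\Lambda$, the kernel satisfies (C1) with $r=\beta$, (C2), and (C3) for
all $m$. It lies in $L^1_\ell$ by Corollary \ref{cor:kernel}(ii). Theorem
\ref{thm:suff} gives the continuity and the second inequality. The first is trivial
if $\|f\|_X=\infty$, and otherwise follows from Theorem \ref{thm:nec}. The
polynomial $\rho=f-(f-\rho)$ has growth $\ell$. Convolution with a $\chi\in\s$ of
integral one preserves its leading terms, so $\deg\rho\le\ell$. If $\ell<\beta$,
then $\psi_j*\rho=0$ by Corollary \ref{cor:kernel}(i).
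\end{proof}

The hard point is Theorem \ref{thm:suff} for small $p$ or $q$, where a weighted
supremum of $\psi_j*f$ must be controlled by $L^\tau$ averages with $\tau<1$. The
established method is that of Str\"omberg and Torchinsky \cite[Chapter V]{ST}. One
builds a reproducing formula adapted to $\psi$ and derives a nonlinear inequality
$M\lesssim M^{1-\tau}(\cdots)$ for a maximal function $M$ taken over all finer
scales. Since $M$ is known to be finite only for parameters that depend on $f$, the
argument is run twice, once to prove finiteness and once to obtain a uniform
constant. This is the route of \cite[Section 4]{BC} and of Ullrich \cite{Ul}, and
estimates of the same form underlie the recent papers \cite{ABH,Ha}. Rychkov
\cite{Ry} gave a shorter argument for Schwartz kernels, but Hansen observed that it
takes the finiteness of a maximal function for granted; see the account in
\cite{Ul}.

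Our proof splits $\psi_k*f$ at the frequency $2^{2k+L}$, for a fixed $L$. The low
part is band-limited, so Nikol'skii's inequality applies to it. The cost is a fixed
power of $2^k$, which does no harm. The high part involves only the pieces
$\varphi_l*f$ with $l>2k+L$. For these $l-k\ge l/2$, so their coefficients decay
faster than any power of $2^l$, \emph{uniformly in $k$}. The error is thus finite
for every $f$, and it can be absorbed when $L$ is large. Growth in the space
variable causes no trouble, because the hypothesis $\Lambda\ge\ell$ lets us take
$\lambda>\ell$ from the start. We have not found this choice of cut-off in the
literature.

Two smaller changes shorten the rest. One summation lemma handles all the spaces in
both directions. In Theorem \ref{thm:nec}, the kernels $\phi^t*\psi$ satisfy (C1)
and (C3) uniformly in $t$, so both estimates are proved at once from a single
absolutely convergent series. The refined Calder\'on formulas and the duality
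theorem of \cite[Theorems 2.1, 2.2 and 3.1]{BC} are then not needed.

The other ingredients are known, and we include their proofs. Absorbing a small
multiple of a maximal function goes back to \cite{FS72,Pe75}. Lemma
\ref{lem:nik} is a standard weighted form of Nikol'skii's inequality (see
\cite[Chapter 1]{Tr}; the same localisation appears in \cite{Pa}). Lemmas
\ref{lem:kernel} and \ref{lem:sum} rework estimates from \cite{BPT96,BT,Ry,BC}, and
the division in Lemma \ref{lem:div} is the usual use of a Tauberian condition
\cite{ST}. Lemma \ref{lem:conv}(i) and the passage from Theorem \ref{thm:suff} to
Theorem \ref{thm:hardy} come from \cite{BC}. The Taylor correction and the pointwise
estimate in Section \ref{sec:nec} follow \cite{Pe76,BPT96,BC}. Apart from textbook
facts, the proofs quote only the Fefferman-Stein inequality \eqref{eq:FS}.

Section \ref{sec:prelim} contains the preliminary estimates, and Section
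\ref{sec:conv} shows that the convolutions are functions. The maximal inequality is
proved in Section \ref{sec:max}, and Theorems \ref{thm:nec}--\ref{thm:suff} in
Section \ref{sec:proofs}.

\section{Preliminary Results}\label{sec:prelim}

For $\lambda\ge0$ and $0<\tau\le\infty$ write
\[
w(x)=(1+|x|)^\lambda,\qquad [g]_\tau=\|g/w\|_{L^\tau}.
\]
Since $w(x+y)\le w(x)w(y)$ and $w(2^{-k}x)\le w(x)$ for $k\ge0$, we have
\begin{equation}\label{eq:young}
[K_k*g]_\infty\le\|wK\|_{L^1}\,[g]_\infty,\qquad k\ge0.
\end{equation}
If $\widehat K\in C^N_c(\RR^n)$, integration by parts bounds $(1+|x|)^N|K(x)|$ by
the $L^1$ norms of the derivatives of $\widehat K$. Hence, with
$N=n+1+\fl\Lambda$,
\begin{equation}\label{eq:ibp}
\|wK\|_{L^1}\lesssim\max_{|\kappa|\le N}\|\partial^\kappa\widehat K\|_{L^1}
\qquad\text{if }\lambda<\fl\Lambda+1.
\end{equation}
Define $\Phi\in\s$ by
$\widehat\Phi=1-\sum_{l\ge1}\widehat\varphi(2^{-l}\cdot)^2$. Then $\widehat\Phi=1$
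on $\{|\xi|\le1\}$ and $\widehat\Phi=0$ on $\{|\xi|\ge2\}$. For $g\in\s'$ and
$J\in\ZZ$ we have the Littlewood-Paley expansion
\begin{equation}\label{eq:LP}
g=\Phi_J*g+\sum_{l>J}\varphi_l*\varphi_l*g\qquad\text{in }\s'.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $0\le\lambda<\fl\Lambda+1$ and $\psi\in\s'$. Let $\eta\in\s$ have
$\widehat\eta$ supported in $\{1/2\le|\xi|\le2\}$.
\begin{itemize}
\item[(i)] If {\rm(C3)} holds, then
$\int|\psi*\eta_i(z)|\,w(z)\,dz\lesssim2^{-im}$ for $i\ge0$.
\item[(ii)] If {\rm(C1)} holds, then
$\int|\psi*\eta_i(z)|\,w(2^iz)\,dz\lesssim2^{ir}$ for $i\le0$.
\end{itemize}
The bounds depend on $\psi$ only through the constants in {\rm(C3)} and {\rm(C1)}.
\end{lemma}

\begin{proof}
In (i), the derivatives of $\widehat\psi(\xi)\widehat\eta(2^{-i}\xi)$ of order at
most $N$ are $O(2^{-i(n+m)})$ and are supported in a set of measure $O(2^{in})$. In
(ii), the integral equals $\|w\,(\psi_{-i}*\eta)\|_{L^1}$, and the derivatives of
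$\widehat\psi(2^i\xi)\widehat\eta(\xi)$ are $O(2^{ir})$ and are supported in a fixed
annulus. In both cases apply \eqref{eq:ibp}.
\end{proof}

\begin{corollary}\label{cor:kernel}
{\rm(i)} Let $K\in L^1_\ell$ and $\widehat K(\xi)=O(|\xi|^r)$ as $\xi\to0$. Then
$K_j*\rho=0$ for all $j$ and all polynomials $\rho$ with $\deg\rho\le\ell$ and
$\deg\rho<r$.

{\rm(ii)} The kernel of Theorem \ref{thm:poisson} belongs to $L^1_\ell$.
\end{corollary}

\begin{proof}
(i) Let $d=\deg\rho$. Then $\widehat K\in C^d(\RR^n)$ and
$\widehat K(\xi)=o(|\xi|^d)$. So the derivatives of $\widehat K$ at $0$, and with
them the moments of $K$, vanish up to order $d$.

(ii) If $\beta$ is an even integer, differentiating $P$ gives
$|\psi(x)|\lesssim(1+|x|)^{-n-1-\beta}$, which suffices. Otherwise $\ell<\beta$. Put
$\eta=\varphi*\varphi$. As $\widehat\psi\in L^1$, we have
$\psi=\sum_i\psi*\eta_i$ pointwise. Apply Lemma \ref{lem:kernel} with
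$\lambda=\Lambda=\ell$, using $w(z)\le2^{-i\ell}w(2^iz)$ when $i\le0$. The $i$th
term has $L^1_\ell$ norm $O(2^{-i})$ for $i\ge0$ and $O(2^{i(\beta-\ell)})$ for
$i\le0$, and these bounds are summable.
\end{proof}

\begin{lemma}[Nikol'skii's inequality]\label{lem:nik}
Let $0<\tau<\infty$ and $R\ge1$. If $g\in\s'$ and $\widehat g$ is supported in
$\{|\xi|\le R\}$, then $[g]_\infty\lesssim R^{n/\tau}[g]_\tau$.
\end{lemma}

\begin{proof}
Fix $h\in\s$ with $h(0)=1$ and $\widehat h$ supported in the unit ball. For
$x\in\RR^n$ let $G(y)=g(y)h(y-x)$. Then $G\in\s$ and $\widehat G$ is supported in
$\{|\xi|\le2R\}$, so $G=\Phi^{t}*G$ with $t=1/(2R)$. It follows that
$\|G\|_{L^\infty}\lesssim R^{n/\tau}\|G\|_{L^\tau}$. For $\tau\ge1$ this is
H\"older's inequality. For $\tau<1$ use
\[
\|G\|_{L^\infty}\lesssim R^n\|G\|_{L^1}
\le R^n\|G\|_{L^\infty}^{1-\tau}\|G\|_{L^\tau}^\tau .
\]
Finally $g(x)=G(x)$, and $\|G\|_{L^\tau}\lesssim w(x)[g]_\tau$ because
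$|h(y-x)|\lesssim w(x)/w(y)$.
\end{proof}

When $\lambda\tau>n$, the function $W=w^{-\tau}$ is integrable. In that case
$[g]_\tau\lesssim[g]_\infty$, and we define the averages
\[
A_jg(x)=\big(W_j*|g|^\tau(x)\big)^{1/\tau}=[\,g(x+2^{-j}\cdot)\,]_\tau .
\]
Lemma \ref{lem:nik}, applied to $(\varphi_j*f)(x+2^{-j}\cdot)$, gives Peetre's
inequality
\begin{equation}\label{eq:peetre}
\varphi_j^*f\lesssim A_j(\varphi_j*f),\qquad f\in\s'.
\end{equation}
To sum the averages we use the theorem of Fefferman and Stein \cite{FS71}: if
$\mathcal M$ is the Hardy-Littlewood maximal operator, $1<p_0<\infty$ and
$1<q_0\le\infty$, then
\begin{equation}\label{eq:FS}
\|\{\mathcal Mg_j\}\|_{L^{p_0}(\ell^{q_0})}
\lesssim\|\{g_j\}\|_{L^{p_0}(\ell^{q_0})}.
\end{equation}

\begin{lemma}\label{lem:sum}
Let $\Lambda_X<n/\tau<\lambda$ and $\delta>0$.
\begin{itemize}
\item[(i)] $\sup_xA_kg_k(x)\lesssim2^{k(n/p-\alpha)}\|\{g_j\}\|_X$ for all $k$.
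\item[(ii)] If $2^{k\alpha}|h_k|\le\sum_j2^{-\delta|j-k|}\,2^{j\alpha}A_jg_j$ for
all $k$, then $\|\{h_k\}\|_X\lesssim\|\{g_j\}\|_X$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\alpha=0$ and $\|\{g_j\}\|_X=1$. Put $G_j=A_jg_j$. The power
$\|\cdot\|_X^{\min\{1,p,q\}}$ is countably subadditive, so (ii) follows once we
show that
\begin{equation}\label{eq:shift}
\|\{G_{k+i}\}_k\|_X\lesssim(1+|i|)^{1/q},\qquad i\in\ZZ.
\end{equation}

Suppose first that $X=\dot B^0_{p,q}$, or that $p<\infty$. Then $\tau<p$ and
$\|g_k\|_{L^p}\le1$, so H\"older's inequality gives (i). The quasi-norm is invariant
under shifts of the index, so we only need \eqref{eq:shift} for $i=0$. In the Besov
case this is Young's inequality in $L^{p/\tau}$. In the Triebel-Lizorkin case we
also have $\tau<q$, and it follows from
$G_j^\tau\lesssim\mathcal M(|g_j|^\tau)$ and \eqref{eq:FS}.

Next let $X=\dot F^0_{\infty,q}$ with $q<\infty$. Since $\tau<q$, H\"older's
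inequality gives $G_j^q\lesssim W_j*|g_j|^q$. The function $\sum_{j\ge J}|g_j|^q$
has mean at most $1$ on each dyadic cube of side $2^{-J}$. Summing over these cubes,
we get
\begin{equation}\label{eq:tile}
W_J*\sum_{j\ge J}|g_j|^q\lesssim1\qquad\text{on }\RR^n.
\end{equation}
In particular $G_J\lesssim1$ for all $J$, which is (i). If $Q$ has side $2^{-J}$ and
centre $z$, then
\[
\frac1{|Q|}\int_QW_j(x-y)\,dx\lesssim W_J(z-y),\qquad j\ge J.
\]
Indeed, for $|z-y|\le\sqrt n\,2^{-J}$ the left side is at most
$2^{Jn}\|W\|_{L^1}$. For other $y$ the integrand is
$O(2^{j(n-\lambda\tau)}|z-y|^{-\lambda\tau})$, and $n-\lambda\tau<0$. Together with
\eqref{eq:tile} this gives $\sum_{j\ge J}|Q|^{-1}\int_QG_j^q\lesssim1$. Starting the
sum at $J+i$ adds at most $|i|$ terms, each bounded by (i). This proves
\eqref{eq:shift}.

If $X=\dot F^0_{\infty,\infty}$, then $\tau<1$, and summing over cubes in the same
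way gives $G_J\lesssim W_J*|g_J|\lesssim1$. Both (i) and \eqref{eq:shift} follow.
\end{proof}

\section{Pointwise Definition of the Convolution}\label{sec:conv}

We first check that \eqref{eq:def} obeys the usual rules.

\begin{lemma}\label{lem:conv}
Let $f$ have growth $\ell$ and let $K,K'\in L^1_\ell$.
\begin{itemize}
\item[(i)] There are $C_f,d\ge0$, depending on $f$, such that
$|\varphi_l*f(x)|\le C_f2^{dl}(1+|x|)^\ell$ for all $l\ge0$.
\item[(ii)] $K*f$ is a distribution of growth $\ell$. Moreover
$\chi*(K*f)=K*(\chi*f)$ for $\chi\in\s$, and $K'*(K*f)=(K'*K)*f$.
\item[(iii)] $K*f$ is the ordinary convolution if $K\in\s$, or if $f$ is a
continuous function with $f(x)=O(|x|^\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
The functionals $\chi\mapsto(1+|x|)^{-\ell}\chi*f(x)$, $x\in\RR^n$, are continuous
and pointwise bounded on $\s$. By the Banach-Steinhaus theorem there is a continuous
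seminorm $\mathfrak p$ on $\s$ with $|\chi*f(x)|\le\mathfrak p(\chi)(1+|x|)^\ell$.
This gives (i), and shows that \eqref{eq:def} defines an element of $\s'$. Testing
on $\chi(x-\cdot)$ gives $\chi*(K*f)=K*(\chi*f)$. The right side is an absolutely
convergent integral and is $O(|x|^\ell)$. A distribution is determined by its
convolutions with Schwartz functions, so the remaining claims reduce to the
associativity of ordinary convolutions.
\end{proof}

Growth $\ell$ is preserved by translations and dilations. If $f'=f(x+2^{-j}\cdot)$,
then
\begin{equation}\label{eq:scale}
K_k*f'=(K_{k+j}*f)(x+2^{-j}\cdot).
\end{equation}
Pointwise estimates that hold uniformly in $f$ therefore need only be proved at
scale $j=0$ and at the point $x=0$.

\begin{proposition}\label{prop:split}
Let $0\le\ell\le\Lambda<\lambda<\fl\Lambda+1$. Let $f$ have growth $\ell$, and let
$\psi\in L^1_\ell$ satisfy {\rm(C3)} for every $m$. Then each $u_k=\psi_k*f$,
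$k\in\ZZ$, is a continuous function with $[u_k]_\infty<\infty$. For $0\le k\le J$
and every $m$,
\begin{equation}\label{eq:tail}
[u_k-\Phi_J*u_k]_\infty\le C_m\sum_{l>J}2^{-m(l-k)}[\varphi_l*f]_\infty,
\end{equation}
where $C_m$ is independent of $f$, $k$ and $J$.
\end{proposition}

\begin{proof}
By \eqref{eq:LP} and Lemma \ref{lem:conv},
\[
u_k-\Phi_J*u_k=\sum_{l>J}(\psi*\varphi_{l-k})_k*(\varphi_l*f)\qquad\text{in }\s'.
\]
Lemma \ref{lem:kernel}(i) and \eqref{eq:young} bound the terms by those in
\eqref{eq:tail}. Since $\lambda\ge\ell$, we have
$[\varphi_l*f]_\infty\le C_f2^{dl}$. Taking $m>d$, we see that this series of
continuous functions converges in the norm $[\,\cdot\,]_\infty$. The function
$\Phi_J*u_k$ is smooth and $O(|x|^\ell)$. This proves the proposition for $k\ge0$,
and \eqref{eq:scale} extends the first assertion to $k<0$.
\end{proof}

\section{Maximal Inequalities}\label{sec:max}

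In this section $f$, $\psi$, $\lambda$ and $u_k=\psi_k*f$ are as in Proposition
\ref{prop:split}. We assume also that $\psi$ satisfies (C2) and that
$n/\lambda<\tau<\infty$. By (C2) and compactness there is an integer $s\ge0$ such
that
\begin{equation}\label{eq:D}
D(\xi)=\sum_{|i|\le s}|\widehat\psi(2^{-i}\xi)|^2>0
\qquad\text{for }1/2\le|\xi|\le2.
\end{equation}

\begin{lemma}\label{lem:div}
For $l\ge0$ and $j\in\ZZ$,
\[
[\varphi_l*f]_\infty\lesssim\sum_{|i|\le s}[u_{l+i}]_\infty
\qquad\text{and}\qquad
\varphi_j^*f\lesssim\sum_{|i|\le s}\psi_{j+i}^*f.
\]
\end{lemma}

\begin{proof}
Let $\theta^{(i)}$ have Fourier transform
$\widehat\varphi\;\overline{\widehat\psi(2^{-i}\cdot)}/D\in C^N_c(\RR^n)$. Then
$\theta^{(i)}\in L^1_\lambda$ by \eqref{eq:ibp}, and
$\varphi=\sum_{|i|\le s}\theta^{(i)}*\psi_i$. Hence
\[
\varphi_l*f=\sum_{|i|\le s}(\theta^{(i)})_l*u_{l+i}.
\]
These are ordinary convolutions, by Lemma \ref{lem:conv}(iii) with $\lambda$ in
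place of $\ell$. So \eqref{eq:young} gives the first inequality. As
$w(2^i\cdot)\approx w$ for $|i|\le s$, its case $l=0$ is the second inequality for
$j=0$ at the origin. The general case follows from \eqref{eq:scale}.
\end{proof}

The next estimate takes the place of \cite[Theorem 4.2]{BC}.

\begin{theorem}\label{thm:key}
For every $a>0$,
\[
\psi_j^*f(x)\lesssim\sup_{k\ge j}2^{-a(k-j)}A_k(\psi_k*f)(x),
\]
with a constant independent of $f$, $j$ and $x$.
\end{theorem}

\begin{proof}
By \eqref{eq:scale} we may take $j=0$ and $x=0$. Let $U$ be the supremum on the
right, which we may assume finite. For $k\ge0$ we have
$w(2^ky)\le2^{k\lambda}w(y)$, and so
\[
[u_k]_\tau\le2^{k\lambda}A_ku_k(0)\le2^{k(a+\lambda)}U.
\]
Put $b=a+\lambda+2n/\tau$ and
\[
T=\sup_{k\ge0}2^{-bk}[u_k]_\infty.
\]
Since $\psi_0^*f(0)=[u_0]_\infty\le T$, it is enough to show that $T\lesssim U$.

Let $L\ge s$ be an integer. Given $k\ge0$, set
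\[
J=2k+L,\qquad e=u_k-\Phi_J*u_k.
\]
Lemma \ref{lem:nik} applies to $u_k-e$ with $R=2^{J+1}$. Since
$[e]_\tau\lesssim[e]_\infty$, we obtain
\[
[u_k]_\infty\lesssim2^{Jn/\tau}[u_k-e]_\tau+[e]_\infty
\lesssim2^{Jn/\tau}\big([u_k]_\tau+[e]_\infty\big).
\]
Here $2^{Jn/\tau}[u_k]_\tau\le2^{Ln/\tau}2^{bk}U$. For the other term, let $\nu>0$
and use \eqref{eq:tail} with $m=2\nu+2n/\tau$. If $l>J$, then $l-k\ge l/2$, and
therefore $2^{Jn/\tau}2^{-m(l-k)}\le2^{-\nu l}$. Multiplying by $2^{-bk}\le1$ and
taking the supremum over $k$, we arrive at
\begin{equation}\label{eq:main}
T\le C\,2^{Ln/\tau}U+C_\nu\sum_{l>L}2^{-\nu l}[\varphi_l*f]_\infty
\qquad\text{for every }\nu>0,
\end{equation}
where $C$ and $C_\nu$ are independent of $f$ and $L$.

With $\nu=d+1$ the sum converges by Lemma \ref{lem:conv}(i), so $T<\infty$. Now take
$\nu=b+1$. Lemma \ref{lem:div} gives $[\varphi_l*f]_\infty\lesssim2^{bl}T$ for
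$l\ge s$. The last term of \eqref{eq:main} is then at most $C'2^{-L}T$, with $C'$
independent of $f$ and $L$. Choose $L$ so that $C'2^{-L}\le1/2$, and subtract.
\end{proof}

\begin{remark}
The proof uses (C3) for all $m$, which is the hypothesis of Theorem \ref{thm:suff}.
The auxiliary results \cite[Theorems 5.1 and 5.3]{BC} allow kernels of finite
smoothness in exchange for an a priori bound on $f$. We neither use nor reprove them.
\end{remark}

\section{Proof of Characterisation Theorems}\label{sec:proofs}

\subsection{Sufficient Conditions}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Choose $\lambda$ with $\Lambda<\lambda<\fl\Lambda+1$. The continuity of $\psi_j*f$
is part of Proposition \ref{prop:split}. If $\Lambda\ge\Lambda_X$, choose $\tau$ with
$\Lambda_X<n/\tau<\lambda$. Lemma \ref{lem:div} and Theorem \ref{thm:key}, with
$a=|\alpha|+1$, give
\[
2^{j\alpha}|\varphi_j*f|\le2^{j\alpha}\varphi_j^*f
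\lesssim\sum_{k\in\ZZ}2^{-|k-j|}\,2^{k\alpha}A_k(\psi_k*f).
\]
Now apply Lemma \ref{lem:sum}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
Take $s$ as in \eqref{eq:D}. Fix $t>0$ so small that $\widehat\phi(t\xi)\ne0$ for
$|\xi|\le2^{s+1}$, and let $K=\phi^t*\psi\in L^1_\ell$. Then \eqref{eq:D} holds with
$K$ in place of $\psi$, so $K$ satisfies (C2). As $\widehat\phi\in\s$, it satisfies
(C3) for every $m$. Theorem \ref{thm:suff} gives
$\|f\|_X\lesssim\|\{K_j*f\}\|_X$. This is enough, because
$K_j*f=\phi^{2^{-j}t}*(\psi_j*f)$.
\end{proof}

\subsection{Necessary Conditions}\label{sec:nec}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Decreasing $\lambda$ enlarges the maximal function, so we may assume that
$\Lambda<\lambda<\min\{\fl\Lambda+1,\alpha+m\}$. Choose $\tau$ with
$\Lambda<n/\tau<\lambda$, and normalise $\|f\|_X=1$. Put
\[
\gamma=\alpha-n/p,\qquad v_j=\varphi_j*f,\qquad F_j=\varphi_j*v_j.
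\]
By \eqref{eq:peetre} and Lemma \ref{lem:sum}(i),
$\|v_j\|_{L^\infty}\lesssim2^{-j\gamma}$. Hence
$\|\partial^\kappa F_j\|_{L^\infty}\lesssim2^{j(|\kappa|-\gamma)}$ for each $\kappa$.

We begin with the choice of $\rho$. If $\gamma\ge0$ and $j\le0$, let $\pi_j$ be the
Taylor polynomial of $F_j$ of order $\fl\gamma$ at the origin. In all other cases
let $\pi_j=0$. Set $\sigma=\min\{\ell,\fl\gamma+1\}$ if $\gamma\ge0$, and $\sigma=0$
if $\gamma<0$. Then $\gamma<\sigma\le\ell$, and
\[
|F_j(x)-\pi_j(x)|\lesssim2^{j(\sigma-\gamma)}(1+|x|)^\sigma,\qquad j\le0.
\]
This is clear for $\gamma<0$. For $\gamma\ge0$, Taylor's theorem bounds the left
side by a multiple of $2^{-j\gamma}(2^j|x|)^c$ for $c=\fl\gamma$ and for
$c=\fl\gamma+1$, hence also for $c=\sigma$. For $j>0$ and $\chi\in\s$, Lemma
\ref{lem:kernel}(i), applied to $\chi$ with a large $m$, gives
$\|\chi*F_j\|_{L^\infty}\le\|\chi*\varphi_j\|_{L^1}\|v_j\|_{L^\infty}=O(2^{-j})$.
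Altogether,
\begin{equation}\label{eq:abs}
\sum_{j\in\ZZ}\ \sup_x\frac{|\chi*(F_j-\pi_j)(x)|}{(1+|x|)^\ell}<\infty
\qquad\text{for all }\chi\in\s.
\end{equation}
So $g=\sum_j(F_j-\pi_j)$ converges in $\s'$ and has growth $\ell$. Since $\varphi$
annihilates polynomials, $\varphi_l*g=\sum_j\varphi_l*F_j=\varphi_l*f$ for all $l$.
The Fourier transform of $\rho=f-g$ is thus supported at the origin, and $\rho$ is a
polynomial.

Next let $\mathcal K=\{\psi\}\cup\{\phi^t*\psi:t>0\}\subset L^1_\ell$. We have
$|\partial_\xi^\kappa(\widehat\phi(t\xi))|\lesssim|\xi|^{-|\kappa|}$ uniformly in
$t$. By the Leibniz rule, all $K\in\mathcal K$ satisfy (C1) and (C3) with the same
constants. By \eqref{eq:abs} and dominated convergence in \eqref{eq:def}, we may
convolve the series for $g$ with $K_k$ term by term. A non-zero $\pi_j$ has degree
at most $\gamma<\min\{\ell,r\}$, so $K_k*\pi_j=0$ by Corollary
\ref{cor:kernel}(i). Therefore
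\begin{equation}\label{eq:expand}
K_k*g=\sum_{i\in\ZZ}(K*\varphi_i)_k*v_{k+i}.
\end{equation}
By Lemma \ref{lem:kernel}, $\|K*\varphi_i\|_{L^1}$ is $O(2^{-im})$ for $i\ge0$ and
$O(2^{ir})$ for $i\le0$. As $-m<\gamma<r$, the series \eqref{eq:expand} converges
uniformly. So $K_k*g$ is bounded and continuous.

It remains to estimate the terms. By the definition of $\varphi^*_{k+i}f$,
\[
|(K*\varphi_i)_k*v_{k+i}(x-y)|
\le\varphi^*_{k+i}f(x)\int|K*\varphi_i(z)|\,w\big(2^i(2^ky+z)\big)\,dz.
\]
The weight in the integral is at most $2^{i\lambda}w(2^ky)w(z)$ if $i\ge0$, and at
most $w(2^ky)w(2^iz)$ if $i\le0$. By Lemma \ref{lem:kernel}, the integral is
therefore $O(2^{i(\lambda-m)}w(2^ky))$ in the first case and $O(2^{ir}w(2^ky))$ in
the second. Let $\delta=\min\{\alpha+m-\lambda,\,r-\alpha\}>0$. Dividing by
$w(2^ky)$, summing over $j=k+i$, and using \eqref{eq:peetre}, we find that
\[
2^{k\alpha}\sup_{K\in\mathcal K}K_k^*g
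\lesssim\sum_{j\in\ZZ}2^{-\delta|j-k|}\,2^{j\alpha}A_jv_j.
\]
Since $\phi^t*\psi_k=(\phi^{2^kt}*\psi)_k$, the supremum on the left dominates both
$\psi_k^*g$ and $\sup_{t>0}|\phi^t*\psi_k*g|$. Lemma \ref{lem:sum}(ii) completes the
proof.
\end{proof}

\end{document}
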